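\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Nonadditive Quantum Codes at the Exceptional Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best single-error-correcting stabilizer code is known at every length.
Its dimension is the largest power of two allowed by the quantum Hamming
bound, except at six infinite families of lengths, where it is half as
large. We show that at every exceptional length $n\ge18$ some nonadditive
code beats all stabilizer codes by a factor of at least $11/8$. The first
examples have parameters $((18,2816,3))$, $((19,5632,3))$ and
$((20,12288,3))$. Codes gaining a factor $3/2$ were known for two of the six
families, and we improve on both from length 41 onward.
\end{abstract}

\maketitle

The $((5,6,2))$ code of Rains, Hardin, Shor and Sloane \cite{RHSS} showed
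that a quantum code can be larger than every stabilizer code of the same
length and distance. It corrects one erasure, as do its successors
\cite{Rains,SSW,ROJ}. Among codes that correct an arbitrary single-qubit
error, the same phenomenon was later found at lengths 9 \cite{YCLO} and 10
\cite{CSSZ,YCO1}, in two infinite families beginning at lengths 41 and 42
\cite{YCO2}, and in concatenated codes of lengths 48, 90 and beyond
\cite{GSSSZ,GSZ}. We know of no earlier example of distance 3 with length
between 11 and 40 (see \cite{AH} for recent tables of short codes).

The stabilizer codes to be beaten were determined by Yu, Bierbrauer, Dong,
Chen and Oh \cite[Theorem~1]{YBDCO}. Put $f_m=(4^m-1)/3$ and
$h=\lceil\log_2(3n+1)\rceil$. The largest stabilizer code of length $n\ge5$
and distance 3, degenerate or not, has dimension $2^{n-h}$, unless $n$ is one
of the {\em exceptional} lengths
\begin{align*}
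&f_m-3,\quad f_m-2,\quad f_m-1 &&(m\ge3,\ h=2m),\\
&8f_m-1,\quad 8f_m+1,\quad 8f_m+2 &&(m\ge1,\ h=2m+3),
\end{align*}
in which case it has dimension $2^{n-h-1}$. The codes of
\cite{YCLO,YCO1,YCO2} exceed this by a factor $3/2$ at the lengths $8f_m+1$
and $8f_m+2$. In this letter we treat all six families.

{\em For every exceptional $n\ge18$ there is an $((n,K,3))$ code with
$K\ge\rho\,2^{n-h-1}$, where}
\begin{equation}\label{main}
\rho=\begin{cases}
11/8, & n=f_m-3\ \text{or}\ f_m-2,\\
3/2, & n=f_m-1,\\
25/16, & n=8f_m\pm1,\\
1619/1024, & n=8f_m+2.
\end{cases}
\end{equation}
Together with the known codes of lengths 9 and 10, this shows that stabilizer
codes fail to be optimal at every exceptional length, with the possible
exception of 7. We also obtain a code that beats all stabilizer codes at the
ordinary length 24. The shortest new codes are listed in Table~\ref{tab}.

\begin{table}[b]
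\caption{\label{tab}Dimensions of codes of distance 3.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & best stabilizer & Ref.~\cite{YCO2} & this letter\\ \hline
18 & 2048 & & 2816\\
19 & 4096 & & 5632\\
20 & 8192 & & 12288\\
24 & 131072 & & 167936\\
39 & $16\cdot2^{27}$ & & $25\cdot2^{27}$\\
41 & $16\cdot2^{29}$ & $24\cdot2^{29}$ & $25\cdot2^{29}$\\
42 & $1024\cdot2^{24}$ & $1536\cdot2^{24}$ & $1619\cdot2^{24}$
\end{tabular}
\end{ruledtabular}
\end{table}

By an {\em operator} we shall mean a tensor product of the matrices
$I,X,Y,Z$, and by an {\em error} an operator other than the identity. Its
weight is the number of factors different from $I$. A subspace $Q$ {\em
detects} $E$ if $EQ\perp Q$. If $Q$ detects all errors of weight less than
$d$, then it and all its subspaces are {\em pure} codes of distance at least
$d$. All codes constructed here are pure.

We use the following {\em majority rule}, which abstracts the idea of Smolin,
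Smith and Wehner \cite{SSW}. Let $S_1,\ldots,S_s,B_1,\ldots,B_a$ be commuting
operators on $n$ qubits, and let $Q$ be the span of the joint eigenvectors on
which every $S_i$ equals 1 and $\sum_l B_l>t$. Then $Q$ detects every error
that anticommutes with some $S_i$. It also detects every error that
anticommutes with all but at most $t$ of the $B_l$, since such an error turns
a sum $\Sigma>t$ into a sum at most $-\Sigma+2t<t$. We may multiply each
$S_i$ and $B_l$ by a sign without affecting this argument. If the signs are
random, the eigenvalues on any fixed eigenvector are uniformly random. Hence
for some choice of signs
\begin{equation}\label{avg}
\dim Q\ge2^{n-s}\Pr[\xi_1+\cdots+\xi_a>t],
\end{equation}
where the $\xi_l$ are independent random signs. For $t=1$ and $a$ even this
reads
\begin{equation}\label{maj}
\dim Q\ge\theta_a2^{n-s-1},\qquad \theta_a=1-2^{-a}\binom{a}{a/2}.
\end{equation}

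\paragraph*{The new codes.}
Take a connected cubic graph on $n$ vertices. Suppose that its edges carry
distinct nonzero labels from $\F_2^s$, and that the three labels at each
vertex sum to zero. Place a qubit at each vertex, and assign the errors $X$,
$Y$, $Z$ on that qubit to its three half-edges.

Call a set $y$ of half-edges {\em even} if it contains none or two of the
half-edges at each vertex. Let $W(y)$ be the operator that is $I$ at the
vertices missed by $y$, and at every other vertex is the Pauli matrix of the
half-edge not in $y$. Inspecting one vertex at a time, we see that $W(y)$
anticommutes with the error assigned to a half-edge exactly when that
half-edge lies in $y$. We see also that $W(y)$ and $W(y')$ commute exactly
when $|y\cap y'|$ is even. Write $\partial y$ for the set of edges having
just one half in $y$. A {\em cycle} is an even set $c$ with $\partial c$
empty, and we regard it also as a set of edges. Then $W(y)$ commutes with
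$W(c)$ exactly when $\partial y$ contains an even number of edges of $c$.

The edges whose label has $i$th coordinate 1 form a cycle. Let $S_i$ be its
operator. The $S_i$ commute, and the syndrome of a single-qubit error is the
label of its edge. So the only errors of weight 1 or 2 that commute with all
the $S_i$ are the products $E_e$ of the two errors assigned to the halves of
an edge $e$. Note that $E_e$ anticommutes with $W(y)$ exactly when
$e\in\partial y$.

Now suppose that $a$ is even, and that $L_1,\ldots,L_a$ are disjoint sets of
edges whose complements $J_1,\ldots,J_a$ satisfy three conditions:
\begin{enumerate}
\item[(a)] each $J_l$ has an even number of edges;
\item[(b)] the labels in each $J_l$ sum to zero;
\item[(c)] the linear functions $c\mapsto|c\cap J_l|\bmod2$ on cycles, for
$1\le l\le a-1$, are independent.
\end{enumerate}
We claim that there is then an $((n,\theta_a2^{n-s-1},3))$ code.

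Choose one half of each edge of $J_l$. By (a), the number of vertices that
receive an odd number of half-edges is even. Join these vertices in pairs by
paths, and add the paths modulo 2. The result is an even set $y_l$ with
$\partial y_l=J_l$, and by (b) the operator $B_l=W(y_l)$ commutes with every
$S_i$. Adding a cycle $c$ to $y_l$ preserves these properties and changes the
parity of $|y_l\cap y_k|$ by $|c\cap J_k|$. By (c) we can therefore adjust
$y_2,\ldots,y_a$ in turn so that each $B_l$ commutes with all the earlier
ones. Finally, $E_e$ commutes with $B_l$ only if $e\in L_l$, which holds for
at most one $l$. The claim follows from (\ref{maj}).

For $n=18$ we take $s=5$ and write vectors as the integers $0,\ldots,31$,
added bitwise. The vertices, each given by its three labels, are
\[
\begin{array}{lll}
\{1,4,5\} & \{2,8,10\} & \{3,12,15\}\\
\{1,6,7\} & \{2,9,11\} & \{3,13,14\}\\
\{4,24,28\} & \{8,20,28\} & \{12,20,24\}\\
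\{5,26,31\} & \{10,21,31\} & \{15,21,26\}\\
\{6,27,29\} & \{11,22,29\} & \{13,22,27\}\\
\{7,25,30\} & \{9,23,30\} & \{14,23,25\}.
\end{array}
\]
Each triple sums to zero, and each of the 27 labels $1,\ldots,15$,
$20,\ldots,31$ occurs twice. These labels sum to zero. The graph is
connected, and it contains the six cycles
\begin{gather*}
\{20,24,28\},\ \{21,26,31\},\ \{22,27,29\},\ \{23,25,30\},\\
\{4,5,8,10,28,31\},\ \{4,5,12,15,24,26\}.
\end{gather*}
We take $a=6$ and the sets $L_l$ on the left below. Beside each of the first
five are the parities with which $J_l$ meets the six cycles.
\[
\begin{array}{lc|lc}
\multicolumn{2}{c|}{n=18} & \multicolumn{2}{c}{n=19}\\ \hline
\{4,9,13\} & 111111 & \{9,13,20\} & 011100\\
\{6,8,14\} & 111110 & \{2,7,21\} & 101100\\
\{1,20,21\} & 001100 & \{6,11,29\} & 110100\\
\{2,25,27\} & 110000 & \{1,15,30\} & 111001\\
\{10,22,28\} & 010100 & \{3,8,27\} & 110110\\
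\{3,29,30\} & & \{4,12,24\} &
\end{array}
\]
Each $J_l$ has 24 edges, each $L_l$ sums to zero, and the five parity vectors
are independent. Since $\theta_6=11/16$, we obtain an $((18,2816,3))$ code.

For $n=19$ we keep the graph and use the sets on the right. They satisfy (a)
and (c), but now each $J_l$ sums to the unused label 16. The operators $B_l$
constructed above commute with one another, and with every $S_i$ except the
one belonging to the leading bit. Adjoin a nineteenth qubit. On it let that
$S_i$ act as $Z$, the other $S_i$ as $I$, and every $B_l$ as $X$. All the
operators now commute. The errors $X$ and $Y$ on the new qubit have syndrome
16, which no other single-qubit error has, and $Z$ has syndrome 0. Thus the
only new error of weight at most 2 that commutes with the $S_i$ is $Z$ on the
new qubit, and it anticommutes with every $B_l$. This gives a
$((19,5632,3))$ code.

For $n=42$ we take $s=6$. The labels are the 63 powers of a primitive element
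$\alpha\in\F_{64}$ with $\alpha^6=\alpha+1$, and we record only their
exponents. We have $1+\alpha^7=\alpha^{26}$, and on squaring,
$1+\alpha^{14}=\alpha^{52}$ and $1+\alpha^{28}=\alpha^{41}$. So for $j$
modulo 21 each of the triples
\begin{gather*}
U_j=3j+\{0,7,26\},\qquad V_j=3j+\{0,14,52\},\\
T_j=3j+\{0,28,41\}
\end{gather*}
sums to zero, and each of the three families partitions the labels. Our
vertices are the $U_j$ and the $V_j$. The graph is connected, because $U_j$
is adjacent to $V_j$ and to $V_{j+4}$. We take $a=14$ and $L_l=T_{l-1}$.
Conditions (a) and (b) are immediate.

A set of edges meets all cycles evenly exactly when it is a cut, that is, a
sum of vertex triples modulo 2. The graph is bipartite, so the set of all
edges is a cut. To prove (c) it is therefore enough to show that no nonempty
sum of $T_0,\ldots,T_{12}$ is a cut. Represent the edge $3j+i$, for
$i=0,1,2$, by $x^j$ in coordinate $i$ of $R^3$, where
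$R=\F_2[x]/(x^{21}-1)$. Then $U_0,V_0,T_0$ are the rows of
\[
\begin{pmatrix}1&x^2&x^8\\ 1&x^{17}&x^4\\ 1&x^9&x^{13}\end{pmatrix},
\]
whose determinant in $R$ is $x^4g(x)$, with
\[
g=1+x^2+x^5+x^9+x^{11}+x^{13}.
\]
If $p(x)T_0$ is a cut, it is an $R$-linear combination of $U_0$ and $V_0$,
and so $pg=0$ in $R$.

The irreducible factors of $x^{21}-1$ are $x+1$, $x^2+x+1$, $x^3+x+1$,
$x^3+x^2+1$ and two sextics. Modulo the second, third and fourth, $g$ leaves
the remainders $1$, $x^2+1$ and $x+1$. If both sextics divided $g$, then $g$
would be $x+1$ times their product, since $g(1)=0$. That polynomial is
palindromic and $g$ is not. Hence $\gcd(g,x^{21}-1)$ has degree at most 7,
and a nonzero $p$ with $pg=0$ has degree at least 14. This proves (c). Since
$\theta_{14}=1619/2048$, we obtain a $((42,1619\cdot2^{24},3))$ code.

\paragraph*{Codes built from the five-qubit nonadditive code.}
Our second construction turns a code that corrects one erasure into one that
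corrects one error. Call a set of qubits a {\em $k$-block} if it carries
operators $M_1,\ldots,M_{k-2},A,B$ such that $A,B$ is the only anticommuting
pair, and every error of weight 1 or 2 anticommutes with at least one of the
$k$ operators. (Such blocks are used in \cite{YBDCO} to build stabilizer
codes.) We call the eigenvalues of the $M_i$, read as a vector in
$\F_2^{k-2}$, the {\em symbol} of the block. The {\em standard} block is the
4-block
\[
M_1=XXXX,\quad M_2=ZZZZ,\quad A=IXYZ,\quad B=IYZX,
\]
obtained by deleting a qubit from the $[[5,1,3]]$ code. In it every error of
weight 1 changes the symbol.

Take $b$ blocks with $n$ qubits in all, at most one of them not standard. Let
$C$ be a classical code of minimum distance 3 whose $l$th coordinate is a
symbol for block $l$. Suppose that $C$ contains a fraction $\gamma$ of all
words. Let $Q'$ be a pure $((b,K',2))$ code. Then there is an $((n,K,3))$
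code with
\begin{equation}\label{block}
K\ge\gamma\,2^{n-b}K'.
\end{equation}

To see this, regard the pair $A,B$ of each block as the Pauli operators of a
virtual qubit. The Hilbert space factors as
$(\mathbb{C}^2)^{\otimes b}\otimes H$, with all the $M_i$ acting on $H$.
Every error factors as an operator on the virtual qubits times a unitary on
$H$. Let $H_C\subseteq H$ be the span of the eigenvectors whose word of
symbols lies in $C$. Replacing $C$ by a suitable translate, we may assume
that $\dim H_C\ge\gamma\dim H$. The code is $Q'\otimes H_C$.

Consider an error of weight 1 or 2. If it changes the word of symbols, it
does so in at most two places, and so maps $H_C$ to an orthogonal subspace.
If it does not, it is confined to one block, since otherwise it would act
with weight 1 on a standard block. It then acts nontrivially on exactly one
virtual qubit, and so maps $Q'$ to an orthogonal subspace. This proves
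(\ref{block}).

With five standard blocks, the quaternary $[5,3,3]$ Hamming code as $C$ and
the $((5,6,2))$ code as $Q'$, we obtain a $((20,12288,3))$ code.

With six standard blocks we can gain from $C$ instead. The 25 cosets of the
$[6,4,3]$ Hamming code over $\F_5$ partition the $4^6$ words that avoid a
fixed letter. One coset therefore contains at least
$\lceil4^6/25\rceil=164$ of them, as noted in \cite{GSZ}. With these words as
$C$ and the $[[6,4,2]]$ code as $Q'$, we obtain a $((24,167936,3))$ code.

\paragraph*{The infinite families.}
For $k\ge3$ there are commuting operators
$X^{\otimes2^k},Z^{\otimes2^k},G_1,\ldots,G_k$ on $2^k$ qubits such that
every error of weight 1 or 2 anticommutes with one of them \cite{Gott}. We
attach these qubits to an existing system by pasting \cite{Paste}. An error
of weight at most 2 that commutes with $X^{\otimes2^k}$ and $Z^{\otimes2^k}$
cannot involve exactly one of the new qubits. It therefore lies wholly among
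the old qubits or wholly among the new ones.

Suppose that $S_1,\ldots,S_s,B_1,\ldots,B_a$ detect all errors of weight 1
and 2 by the majority rule with $t=1$. Put $k=s+1$ and form the commuting
operators
\[
I\otimes X^{\otimes2^k},\quad I\otimes Z^{\otimes2^k},\quad
S_i\otimes G_i,\quad B_l\otimes G_k .
\]
Errors on the old qubits are detected as before. An error of weight at most 2
on the new qubits that commutes with the first $s+2$ operators anticommutes
with $G_k$, and hence with every $B_l\otimes G_k$. So we may replace
$(n,s,a)$ by $(n+2^{s+1},s+2,a)$. Starting from $n=18$, 19 and 42, we reach
all the lengths $f_m-3$ and $f_m-2$ with $m\ge3$, and $8f_m+2$ with $m\ge2$,
always with $s=h-1$. By (\ref{maj}) we may take $\rho=2\theta_a$, which gives
the first and last lines of (\ref{main}).

For the other lengths we use (\ref{block}), and need pure codes $Q'$ of odd
length $b$. Write $K'=\kappa2^{b-2}$. For $b=5$ we have $\kappa=3/4$
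\cite{RHSS}. For $b=9$ the codeword stabilized $((9,100,2))$ code of Rigby,
Olivier and Jarvis \cite{ROJ} gives $\kappa=25/32$. This code is pure. Indeed
an operator has expectation 0 or $\pm1$ in a stabilizer state, so impurity
would put one qubit in a fixed state and leave an $((8,100,2))$ code, against
the Singleton bound. For every odd $b$ the codes of \cite{SSW} give
$\kappa=\theta_{b-1}$. (They are the majority rule with
$S_1=Z^{\otimes b}$, and with $B_l$, for $l<b$, equal to $X$ on all qubits
but the $l$th.) For $b\ge21$ this is at least $\theta_{20}>0.82$.

For $n=f_m-1$ we take $b=f_{m-1}$ standard blocks and the quaternary Hamming
code, so that $\gamma=4^{1-m}$. Then (\ref{block}) gives
$K\ge\kappa2^{n-h}$, and $\rho=2\kappa\ge3/2$.

For $n=8f_m\pm1$ we need one larger block. Start from the above operators on
$2^3$ qubits. Multiply each $G_i$ by $X^{\otimes8}$ and $Z^{\otimes8}$ as
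needed to make it trivial on the last qubit, and delete that qubit. This
gives a 5-block of 7 qubits. Adjoining instead a ninth qubit, on which $G_2$
and $G_3$ act as $X$ and $Z$, gives a 5-block of 9 qubits. Pasting turns a
$k$-block into a $(k+2)$-block with $2^k$ more qubits. Its operators are
$X^{\otimes2^k}$ and $Z^{\otimes2^k}$ on the new qubits, together with the
$k$ old operators tensored with $G_1,\ldots,G_k$ in turn. So for $m\ge2$ and
$k=2m+1$ there are $k$-blocks of $8f_{m-1}\pm1$ qubits.

We combine one of these with $2^{k-2}$ standard blocks, for a total of
$8f_m\pm1$ qubits. Let $F$ be the field of order $2^{k-2}$ and choose
$\beta\in F\setminus\F_2$. In $\F_2^2\oplus F$, the subspace $0\oplus F$ and
the $2^{k-2}$ subspaces
\[
\{(u,v,(u+v\beta)z):u,v\in\F_2\},\qquad z\in F,
\]
meet pairwise in zero. Identify them with the alphabets of the blocks, and
let $C$ consist of the words that sum to zero. This is a mixed Hamming code
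\cite{HS}, with distance 3 and $\gamma=2^{-k}$. Here $b=2^{k-2}+1$ is 9 or at
least 33. Again $K\ge\kappa2^{n-h}$, so that $\rho=2\kappa\ge25/16$. This
completes the proof of (\ref{main}).

Since $\theta_a\to1$, in the last three families the gain actually tends to
2. No pure code can do better asymptotically, because $K\le2^n/(3n+1)$.

\paragraph*{Larger distances.}
At any distance, the majority rule can make up for a failure of the checks to
commute. Suppose we have $r$ operators on $n$ qubits such that every error of
weight less than $d$ anticommutes with one of them, and every nonempty
product of them has weight at least $w$. Equivalently \cite{CRSS}, we have an
additive quaternary code of distance at least $d$ and dual distance at least
$w$, with no orthogonality condition. By changing generators we may write the
operators as $S_1,\ldots,S_{r-2c},A_1,B_1,\ldots,A_c,B_c$, where the only
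anticommuting pairs are $A_j,B_j$. When $c>0$ such a system is ordinarily
used with $c$ noiseless ebits \cite{BDH}. We show that if
$a=\lfloor w/(cr)\rfloor\ge1$, there is an unassisted $((n,K,d))$ code with
\begin{equation}\label{general}
K\ge2^{n-r}\Bigl(1-cd\sqrt{2/(\pi a)}\Bigr).
\end{equation}

The operators stay independent when fewer than $w$ qubits are deleted. So we
can choose, one after another, $ca$ disjoint sets of at most $r$ qubits, on
each of which they are independent. Index the sets by $(j,l)$ with $j\le c$
and $l\le a$. On the set $(j,l)$ there is an operator $F_{jl}$ that
anticommutes with $A_j$ and commutes with the other $r-1$ operators. Then the
$S_i$, the $A_j$ and the $B_jF_{jl}$ all commute. Impose $S_i=A_j=1$ and
$\sum_lB_jF_{jl}>d-1$ for all $i$ and $j$.

An error of weight less than $d$ that commutes with every $S_i$ and $A_j$
anticommutes with some $B_j$. It meets at most $d-1$ of the sets, so the
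majority rule with $t=d-1$ detects it. A sum of $a$ random signs has at most
$d$ possible values in $[1-d,d-1]$, each of probability at most
$\sqrt{2/(\pi a)}$. It therefore exceeds $d-1$ with probability at least
$\frac12(1-d\sqrt{2/(\pi a)})$. Averaging over signs as in (\ref{avg}) gives
(\ref{general}).

For a quaternary Hamming code shortened at most three times we have $r=2m$,
$c\le3$ and $w\ge4^{m-1}-3$. So the gain tends to 2 at the lengths $f_m-2$
and $f_m-3$ as well. For $d\ge4$ the best stabilizer codes are not known in
general, and we do not claim that (\ref{general}) beats them.

\paragraph*{Where the constructions come from.}
At an exceptional length, $h-1$ commuting checks leave about two single-qubit
errors for each syndrome. Pairing the errors that share a syndrome suggests a
cubic graph. Its operators $E_e$ and $W(c)$ are the bond and loop operators
of Kitaev's honeycomb model \cite{Kitaev}, carried over to that graph. A
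stabilizer code would need one more check, anticommuting with every $E_e$.
For our graphs none exists, since the number of edges is odd and the product
of all the $E_e$ is a multiple of the identity. The majority rule replaces
the missing check by several, each failing on a different set of edges. The
second construction is a generalized concatenation in the sense of
\cite{GSSSZ,GSZ}. What is new in it is that a nonadditive erasure code serves
as an outer code, which allows inner blocks that are too short to be codes of
distance 3. No computer search was used.

We do not claim that the new codes are optimal, and we have not enlarged any
code of distance 2. The remaining exceptional case is the existence of a
$((7,3,3))$ code. It cannot be codeword stabilized \cite{Chuang}, and so is
out of reach of these constructions.

\begin{thebibliography}{99}
\bibitem{RHSS} E. M. Rains, R. H. Hardin, P. W. Shor, and N. J. A. Sloane,
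A nonadditive quantum code, Phys. Rev. Lett. {\bf 79}, 953 (1997).
\bibitem{Rains} E. M. Rains, Quantum codes of minimum distance two,
quant-ph/9704043.
\bibitem{SSW} J. A. Smolin, G. Smith, and S. Wehner, A simple family of
nonadditive quantum codes, quant-ph/0701065.
\bibitem{ROJ} A. Rigby, J. C. Olivier, and P. Jarvis, Heuristic construction
of codeword stabilized codes, arXiv:1907.04537.
\bibitem{YCLO} S. Yu, Q. Chen, C. H. Lai, and C. H. Oh, Nonadditive quantum
error-correcting code, arXiv:0704.2122.
\bibitem{CSSZ} A. Cross, G. Smith, J. A. Smolin, and B. Zeng, Codeword
stabilized quantum codes, arXiv:0708.1021.
\bibitem{YCO1} S. Yu, Q. Chen, and C. H. Oh, Graphical quantum
error-correcting codes, arXiv:0709.1780.
\bibitem{YCO2} S. Yu, Q. Chen, and C. H. Oh, Two infinite families of
nonadditive quantum error-correcting codes, arXiv:0901.1935.
\bibitem{GSSSZ} M. Grassl, P. Shor, G. Smith, J. Smolin, and B. Zeng,
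Generalized concatenated quantum codes, arXiv:0901.1319.
\bibitem{GSZ} M. Grassl, P. W. Shor, and B. Zeng, Generalized concatenation
for quantum codes, arXiv:0905.0428.
\bibitem{AH} G. Angl\`es Munn\'e and F. Huber, SDP bounds on quantum codes:
rational certificates, arXiv:2603.19901.
\bibitem{YBDCO} S. Yu, J. Bierbrauer, Y. Dong, Q. Chen, and C. H. Oh, All the
stabilizer codes of distance 3, arXiv:0901.1968.
\bibitem{Gott} D. Gottesman, Class of quantum error-correcting codes
saturating the quantum Hamming bound, Phys. Rev. A {\bf 54}, 1862 (1996).
\bibitem{Paste} D. Gottesman, Pasting quantum codes, quant-ph/9607027.
\bibitem{HS} M. Herzog and J. Sch\"onheim, Linear and nonlinear
single-error-correcting perfect mixed codes, Inform. Control {\bf 18}, 364
(1971).
\bibitem{CRSS} A. R. Calderbank, E. M. Rains, P. W. Shor, and N. J. A.
Sloane, Quantum error correction via codes over GF(4), quant-ph/9608006.
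\bibitem{BDH} T. Brun, I. Devetak, and M.-H. Hsieh, Catalytic quantum error
correction, quant-ph/0608027.
\bibitem{Kitaev} A. Kitaev, Anyons in an exactly solved model and beyond,
Ann. Phys. {\bf 321}, 2 (2006).
\bibitem{Chuang} I. L. Chuang, A. W. Cross, G. Smith, J. A. Smolin, and
B. Zeng, Codeword stabilized quantum codes: algorithm and structure,
arXiv:0803.3232.
\end{thebibliography}

\end{document}
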